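\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}

\title{A short proof of Ivi\'c's bound for sums of Hecke series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that
\[
\sum_{K-G\le\kappa_j\le K+G}\alpha_jH_j^3(\hf)\ll GK\log^4K\qquad(1\le G\le K),
\]
where $H_j(s)$ is the Hecke series of the Maass form with eigenvalue $\kappa_j^2+\frac14$ and $\alpha_j$ is the usual spectral weight. This contains Ivi\'c's theorem and its consequence $H_j(\hf)\ll_\eps\kappa_j^{1/3+\eps}$. The proof rests on Kuznetsov's formula, a Gaussian integral and the mean value theorem for Dirichlet polynomials.
\end{abstract}

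\maketitle

\section{Introduction and statement of results}

The aim of this note is to derive Ivi\'c's bound for the cubic moment of Hecke series directly from Kuznetsov's trace formula, with very little analysis. We first fix the notation. The background may be found in Motohashi's book \cite{Mo}.

Let $\{\psi_j\}$ be an orthonormal basis of Maass cusp forms for the full modular group, with Laplace eigenvalues $\kappa_j^2+\frac14$, $\kappa_j>0$. We take each $\psi_j$ to be a Hecke eigenfunction, with eigenvalues $t_j(n)$, and to satisfy $\psi_j(-\bar z)=\omega_j\psi_j(z)$ with $\omega_j=\pm1$. If $\rho_j(1)$ is its first Fourier coefficient, put
\[
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad H_j(s)=\sum_{n=1}^\infty t_j(n)n^{-s}\quad(\RE s>1).
\]
The function $H_j(s)$ is entire, and $H_j(\hf)=0$ when $\omega_j=-1$. Katok and Sarnak \cite{KS} showed that
\begin{equation}\label{pos}
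H_j(\hf)\ge0 .
\end{equation}
Ivi\'c \cite{Iv} proved that
\begin{equation}\label{ivic}
\sum_{K-G\le\kappa_j\le K+G}\alpha_jH_j^3(\hf)\ll_\eps GK^{1+\eps}\qquad(K^\eps\le G\le K).
\end{equation}
Our argument gives slightly more at no extra cost.

\medskip
\noindent THEOREM. \emph{For $K\ge2$ and $1\le G\le K$,}
\begin{equation}\label{main}
\sum_{K-G\le\kappa_j\le K+G}\alpha_jH_j^3(\hf)\ll GK\log^4K .
\end{equation}

\medskip
\noindent\textbf{Corollary 1.} The bound \eqref{ivic} holds.

\medskip
Keeping a single term of \eqref{main}, and using Iwaniec's estimate $\alpha_j\gg_\eps\kappa_j^{-\eps}$ from \cite{Iw}, gives

\medskip
\noindent\textbf{Corollary 2.} $H_j(\hf)\ll\alpha_j^{-1/3}\kappa_j^{1/3}\log^{4/3}\kappa_j\ll_\eps\kappa_j^{1/3+\eps}$.

\medskip
Ivi\'c starts from the Kuznetsov--Motohashi formula for the twisted second moment \cite[Lemma 3.8]{Mo}, which has seven terms and is proved by analytic continuation. He then transforms a hypergeometric function and estimates a double exponential sum. Young \cite{Yo} obtained a hybrid generalization of \eqref{ivic} by the method of Conrey and Iwaniec \cite{CI}, using triple Poisson summation, an extensive stationary phase analysis and the large sieve. Qi \cite{Qi} added Voronoi summation and obtained an asymptotic formula. Exact identities linking the cubic moment with the fourth moment of $\zeta(s)$ were given by Frolenkov \cite{Fr}, in the holomorphic case, and by Kwan \cite{Kw}.

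The proof below needs no explicit moment formula, Voronoi summation, hypergeometric function, stationary phase expansion or estimate of an exponential sum. The main simplification is to replace two of the three factors $H_j(\hf)$ by an Abel mean with a very small parameter. The Fourier integral in Poisson's formula is then Gaussian, and the moment becomes the single sum \eqref{id}, whose kernel is elementary. For the third factor a crude approximation is enough, because positivity absorbs the error.

Several ideas are borrowed. The use of the trace formula with opposite signs is taken from \cite{Mo}, and \eqref{id} is in effect a damped form of the Kuznetsov--Motohashi formula. Poisson summation is applied to the Kloosterman sums as in \cite{CI}. The substitution $n=m+f$, which turns a shifted divisor sum into a bilinear form, is Ivi\'c's. Bounding the final form by Mellin inversion and a mean value theorem follows \cite{Yo}.

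\section{Beginning of proof}

By \eqref{pos}, and since $[K-G,K+G]$ is covered by $O(G)$ intervals of length $2$, it suffices to treat $G=1$ and large $K$. Throughout, $e(x)=e^{2\pi ix}$, $d(n)$ is the divisor function, and $N$ is an arbitrarily large constant.

\subsection*{The trace formula}
It is convenient to treat the whole spectrum at once. Each point of it carries data $r$, $\omega$, $t(n)$ and $H(s)=\sum t(n)n^{-s}$. For $\psi_j$ these are $\kappa_j$, $\omega_j$, $t_j(n)$ and $H_j(s)$. On the continuous spectrum,
\[
r>0,\qquad\omega=1,\qquad t(n)=\sum_{ab=n}(a/b)^{ir},\qquad H(s)=\zeta(s+ir)\zeta(s-ir).
\]
Let $\mu$ be the measure which has mass $\alpha_j$ at $\psi_j$ and equals $\frac2\pi|\zeta(1+2ir)|^{-2}dr$ on the continuous spectrum. We use the following standard facts (see \cite{Mo}, \cite{IK}).

The set $r\le R$ has measure $O(R^2)$ for $R\ge1$. The $t(n)$ are real, $t(n)\ll n$, and
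\[
t(m)t(n)=\sum_{k\mid(m,n)}t(mn/k^2).
\]
If $\omega=1$, then $\pi^{-s}\Gamma(\frac{s+ir}2)\Gamma(\frac{s-ir}2)H(s)$ is invariant under $s\mapsto1-s$. The convexity bound is
\begin{equation}\label{conv}
H(\sigma+i\tau)\ll_\eps(1+r+|\tau|)^{1-\sigma+\eps}\qquad(0\le\sigma\le\hf).
\end{equation}
Kuznetsov's formula with opposite signs \cite[Theorem 2.4]{Mo} states that, if $h(r)$ is even, holomorphic and $O((1+|r|)^{-3})$ for $|\IM r|\le\frac34$, then for $m,n\ge1$
\begin{gather}
\int\omega\,h(r)t(m)t(n)\,d\mu=\sum_{c=1}^\infty\frac{S(m,-n;c)}c\,\varphi\Big(\frac{4\pi\sqrt{mn}}c\Big),\label{kuz}\\
\varphi(x)=\frac4{\pi^2}\int_{-\infty}^\infty r\sinh(\pi r)K_{2ir}(x)h(r)\,dr,\notag
\end{gather}
where $S(m,n;c)$ is the Kloosterman sum.

Fix a smooth, real, even function $w$, supported in $[-\hf,\hf]$, such that $\hat w(r)=\int w(u)e^{2iru}du$ is nonnegative on $\mathbb R$ and at least $1$ on $[-1,1]$. A multiple of the convolution square of a narrow even bump will do. We take
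\[
h(r)=K^{-1}r\coth(\pi r)\big(\hat w(r-K)+\hat w(r+K)\big).
\]
This function is admissible, and $h(r)\gg1$ for $|r-K|\le1$. For $r\ge0$ we have $0\le h(r)\ll_N(1+|r-K|)^{-N}$.

Now insert in $\varphi$ the classical formula \cite[(10.32.7)]{NIST}
\[
\cosh(\pi r)K_{2ir}(x)=\int_0^\infty\cos(x\sinh u)\cos(2ru)\,du .
\]
One integration by parts shows that the partial integrals here are $O_x(1+|r|)$, so the order of integration may be changed. Fourier inversion gives
\begin{equation}\label{g}
\varphi(x)=\int_0^{1/2}g(u)\cos(x\sinh u)\,du,\qquad g(u)=-\frac2{\pi K}\big(w(u)\cos2Ku\big)''.
\end{equation}
Note that $g\ll K$ and $\int_0^{1/2}g(u)\,du=0$. In particular $\varphi(x)\ll Kx^2$.

\subsection*{A majorant}
Fix a smooth, real, even function $V$ on $\mathbb R$ with $V(x)=0$ for $x\ge2$ and $V(x)+V(1/x)=1$ for $x>0$. Put $\delta=K^{-40}$, $Y=K/2\pi$, and
\begin{gather*}
A=\sum_{n=1}^\infty\frac{t(n)}{\sqrt n}e^{-2\pi\delta n},\qquad B(X)=2\sum_{f=1}^\infty\frac{t(f)}{\sqrt f}V\Big(\frac fX\Big),\\
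\CC(X)=\int\omega\,h(r)A^2B(X)\,d\mu .
\end{gather*}
Here $X$ will always be $1$ or $Y$, so that $f\le K/3$. Observe that $B(1)=1$. We claim that
\begin{equation}\label{maj}
\sum_{|\kappa_j-K|\le1}\alpha_jH_j^3(\hf)\ll|\CC(Y)+\CC(1)|+1 .
\end{equation}

Trivially $A\ll\delta^{-2}$ and $B(X)\ll K^2$. By the decay of $h$, the range $|r-K|>K^{1/4}$ therefore contributes $O(1)$ to $\CC(X)$. Suppose now that $|r-K|\le K^{1/4}$. For a cusp form, moving the contour to $\RE s=-\hf$ and using \eqref{conv} gives
\begin{equation}\label{A}
A=\frac1{2\pi i}\int_{(2)}H(\hf+s)\Gamma(s)(2\pi\delta)^{-s}ds=H(\hf)+O(K^{-18}).
\end{equation}
Hence the forms with $\omega=-1$ also contribute $O(1)$.

Let $\omega=1$. The Mellin transform $\tilde V(s)=-s^{-1}\int_0^\infty V'(x)x^sds^{\,0}$, that is,
\[
\tilde V(s)=-\frac1s\int_0^\infty V'(x)x^s\,dx,
\]
is odd and decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$. The functional equation reads $H(\hf-i\tau)=\chi(\tau)H(\hf+i\tau)$, where $|\chi(\tau)|=1$ and $\chi(0)=1$. For $|\tau|\le K^{1/4}$, Stirling's formula gives $\chi'/\chi(\tau)=2i\log Y+O(K^{-3/4})$, whence
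\[
\chi(\tau)=Y^{2i\tau}+O(|\tau|K^{-3/4}).
\]
In $B(Y)=\frac1{\pi i}\int_{(2)}H(\hf+s)Y^s\tilde V(s)\,ds$ we move the contour to the imaginary axis, taking half the residue at $0$. On the continuous spectrum we also pass the poles $s=\hf\pm ir$, where $\tilde V$ is negligibly small. Pairing $\tau$ with $-\tau$ and using \eqref{conv}, we get
\begin{align*}
B(Y)-H(\hf)&=\frac1\pi\int_0^\infty H(\hf+i\tau)\big(Y^{i\tau}-\chi(\tau)Y^{-i\tau}\big)\tilde V(i\tau)\,d\tau+O(K^{-1})\\
&\ll K^{-1/5}.
\end{align*}
Thus $B(Y)+B(1)\ge H(\hf)\ge0$, by \eqref{pos} or because $H(\hf)=|\zeta(\hf+ir)|^2$. Since $A$ is real, the integrand of $\CC(Y)+\CC(1)$ is nonnegative on the part of the spectrum that remains. We keep only the cusp forms with $|\kappa_j-K|\le1$, for which $A^2H(\hf)=H^3(\hf)+O(K^{-16})$ by \eqref{A}. This proves \eqref{maj}.

\subsection*{An identity}
For $z$ in the plane cut along $(-\infty,0]$ define, with the principal branch,
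\[
\Psi(z)=\int_0^{1/2}\frac{g(u)\,du}{\sqrt{z+\sinh^2u}} .
\]
Since $g$ has integral zero and $\sinh^2\hf<\frac13$, we have
\begin{equation}\label{decay}
\Psi(z)\ll K|z|^{-3/2}\qquad(|z|\ge1).
\end{equation}
We shall prove that, with $a,b$ running over $\mathbb Z$,
\begin{equation}\label{id}
\CC(X)=\sum_{f\ge1}\frac{V(f/X)}f\sum_{q\ge1}\ \sum_{\substack{a,b\\ q\mid ab+f}}\Psi\Big(\frac{(\delta q+ia)(\delta q+ib)}f\Big).
\end{equation}

Fix $f$, and let
\[
F_q(x,y)=(xy)^{-1/2}e^{-2\pi\delta q(x+y)}\varphi\big(4\pi\sqrt{fxy}\,\big)
\]
for $x,y>0$, with $F_q=0$ elsewhere. As $\varphi(x)\ll Kx^2$, this function is continuous and decays exponentially. The Hecke relation gives
\[
A^2=\sum_{k,m,n\ge1}\frac{t(mn)}{k\sqrt{mn}}e^{-2\pi\delta k(m+n)} .
\]
So by \eqref{kuz}, with absolute convergence,
\begin{equation}\label{kl}
\int\omega\,h(r)A^2t(f)\,d\mu=\sum_{k,c\ge1}\frac1{kc^2}\sum_{m,n}S(mn,-f;c)F_{kc}\Big(\frac mc,\frac nc\Big).
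\end{equation}

To compute $\hat F_q(a,b)=\iint F_q(x,y)e(-ax-by)\,dx\,dy$, insert \eqref{g} and replace $x,y$ by $x^2,y^2$. For $\RE z_1,\RE z_2>0$ and real $v$, two Gaussian integrations give
\[
\iint_{\mathbb R^2}e^{-2\pi(z_1x^2+z_2y^2)+4\pi ivxy}\,dx\,dy=\frac1{2\sqrt{z_1z_2+v^2}} .
\]
With $z_1=\delta q+ia$, $z_2=\delta q+ib$ and $v=\sqrt f\sinh u$ it follows that
\[
\hat F_q(a,b)=\frac1{2\sqrt f}\,\Psi\Big(\frac{(\delta q+ia)(\delta q+ib)}f\Big).
\]
By \eqref{decay} this is summable over $\mathbb Z^2$, so Poisson summation modulo $c$ applies to $m$ and $n$ in \eqref{kl}. Opening the Kloosterman sum and summing first over $m$, we find
\[
\sum_{m,n\bmod c}S(mn,-f;c)\,e\Big(\frac{am+bn}c\Big)=c\,S(ab+f,0;c).
\]
Therefore \eqref{kl} equals
\[
\sum_{q\ge1}\frac1q\sum_{a,b}\hat F_q(a,b)\sum_{c\mid q}S(ab+f,0;c).
\]
The last sum is $q$ if $q\mid ab+f$, and $0$ otherwise. Multiplying by $2f^{-1/2}V(f/X)$ and summing over $f$ yields \eqref{id}.

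Write $y_+^{-1/2}$ for $y^{-1/2}$ if $y>0$ and for $0$ otherwise. With $\delta$ replaced by $0$, the terms of \eqref{id} with $ab=m>0$ become $2\BB$, where
\begin{gather*}
\BB=\sum_{f,m\ge1}\frac{V(f/X)}f\,d(m)d(m+f)\,\Phi\Big(\frac mf\Big),\\
\Phi(x)=\int_0^{1/2}g(u)(\sinh^2u-x)_+^{-1/2}du .
\end{gather*}
In view of \eqref{maj}, the Theorem will follow from the two estimates
\begin{gather}
\BB\ll K\log^4K,\label{B}\\
\CC(X)=2\BB+O(K\log^3K),\label{C}
\end{gather}
which are proved in Sections 3 and 4 respectively.

\section{Estimate of the bilinear form}

Put $n=m+f$. Since $\Phi(x)=0$ for $x\ge\frac13$, only $n\le K$ occurs in $\BB$. The relation $f\sinh^2u-m=n\cosh^2u\,(\tanh^2u-m/n)$ shows that
\[
\BB=\sum_{m,n\le K}\frac{d(m)d(n)}{\sqrt{mn}}\,V\Big(\frac{n-m}X\Big)W\Big(\frac mn\Big),
\]
where $W(x)=0$ for $x\ge\frac14$, and
\[
W(x)=\sqrt{\frac x{1-x}}\int_0^{1/2}\frac{g(u)}{\cosh u}(\tanh^2u-x)_+^{-1/2}du\qquad(0<x<1).
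\]
The function $W$ is continuous on $(0,\infty)$. We show that its Mellin transform satisfies
\begin{equation}\label{W}
\tilde W(i\tau)\ll1\quad(|\tau|\le K),\qquad\tilde W(i\tau)\ll K|\tau|^{-3/2}\quad(|\tau|\ge K).
\end{equation}

Write $(1-x)^{-1/2}=\sum_{k\ge0}c_kx^k$, where $0<c_k\le1$. Euler's beta integral gives, with absolute convergence,
\begin{align*}
\tilde W(i\tau)&=\int_0^\infty W(x)x^{i\tau-1}dx\\
&=\sqrt\pi\sum_{k\ge0}c_k\frac{\Gamma(k+\hf+i\tau)}{\Gamma(k+1+i\tau)}\int_0^{1/2}\frac{g(u)}{\cosh u}(\tanh u)^{2k+2i\tau}du .
\end{align*}
The quotient of gamma functions is $O((1+|\tau|)^{-1/2})$, uniformly in $k$. By \eqref{g}, and since $\tanh u\le\hf$, we may write
\[
\frac{g(u)}{\cosh u}(\tanh u)^{2k}=K\sum_\pm p_\pm(u)e^{\pm2iKu},
\]
where $p_\pm$ has supremum and total variation $O(4^{-k})$. Partial integration now gives
\begin{equation}\label{WP}
\tilde W(i\tau)\ll\frac K{(1+|\tau|)^{1/2}}\max_\pm\sup_{0<y\le1/2}\Big|\int_0^ye^{iP(u)}du\Big|,
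\end{equation}
where $P(u)=\pm2Ku+2\tau\log\tanh u$. The derivatives are
\[
P'(u)=\pm2K+\frac{4\tau}{\sinh2u},\qquad P''(u)=-\frac{8\tau\cosh2u}{\sinh^22u}.
\]

Recall the first and second derivative tests \cite[Lemmas 4.2 and 4.4]{Ti}. Over any interval, $\int e^{iP}$ is $O(\Lambda^{-1})$ if $P'$ is monotonic and $|P'|\ge\Lambda$, and it is $O(\Lambda^{-1/2})$ if $|P''|\ge\Lambda$. Where $\sinh2u\ge4|\tau|/K$ we have $|P'|\ge K$, and elsewhere $|P''|\ge K^2/(2|\tau|)$. So the integral in \eqref{WP} is always $O((1+|\tau|)^{1/2}/K)$. If $|\tau|\ge K$, then $|P'|\ge|\tau|$ throughout, because $\sinh1<\frac43$, and the integral is $O(1/|\tau|)$. This proves \eqref{W}.

Write $V(x)=\int\hat V(\xi)e(\xi x)\,d\xi$, where $\hat V$ is integrable. Mellin inversion for $W$ then gives
\[
\BB=\frac1{2\pi}\int_{-\infty}^\infty\hat V(\xi)\int_{-\infty}^\infty\tilde W(i\tau)\,\Big|\sum_{n\le K}\frac{d(n)e(\xi n/X)}{\sqrt n}\,n^{i\tau}\Big|^2d\tau\,d\xi .
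\]
The mean value theorem \cite[Theorem 9.1]{IK} states that
\[
\int_{-T}^T\Big|\sum_{n\le K}a_nn^{i\tau}\Big|^2d\tau\ll(T+K)\sum_{n\le K}|a_n|^2 .
\]
Since $\sum_{n\le K}d^2(n)/n\ll\log^4K$, it follows from \eqref{W} that the range $|\tau|\le K$ contributes $O(K\log^4K)$. Each range $T\le|\tau|\le2T$ with $T=K,2K,4K,\dots$ contributes $O(KT^{-1/2}\log^4K)$. Summing these bounds we obtain \eqref{B}.

\section{Completion of proof}

It remains to prove \eqref{C}. Let $z$ denote the argument of $\Psi$ in \eqref{id}, so that
\[
z=-\frac{ab}f+\theta,\qquad\theta=\frac{\delta q\,(\delta q+i(a+b))}f .
\]
We separate the terms according to the sign of $ab$. The estimates below also show that the sum converges absolutely.

\subsection*{The terms with $ab=0$}
Here $q\mid f$. For given $f$ and $q$ these terms add up to
\begin{equation}\label{zero}
2\sum_{b\in\mathbb Z}\Psi(\eta+i\lambda b)-\Psi(\eta),\qquad\eta=\frac{\delta^2q^2}f,\quad\lambda=\frac{\delta q}f .
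\end{equation}
By \eqref{decay} and Cauchy's theorem, $\int_{-\infty}^\infty\Psi(\eta+i\lambda y)\,dy=0$. A sum over $\mathbb Z$ differs from the corresponding integral by at most the total variation of the summand, and the total variation also bounds $|\Psi(\eta)|$. Hence \eqref{zero} is $\ll\int_{-\infty}^\infty|\Psi'(\eta+iy)|\,dy$. For $\RE z>0$ we have
\[
\Psi'(z)\ll K\int_0^{1/2}(|z|+u^2)^{-3/2}du\ll K\min(|z|^{-1},|z|^{-3/2}).
\]
As $\delta^2/K\le\eta\le1$, the expression \eqref{zero} is $O(K\log K)$. The total contribution is therefore
\[
\ll K\log K\sum_{f\le K}\frac{d(f)}f\ll K\log^3K .
\]

\subsection*{The terms with $ab<0$}
Here $\RE z=(|ab|+\delta^2q^2)/f\ge1/K$. Let $R(u)=(z+\sinh^2u)^{-1/2}$. In the rectangle $|\RE u|\le1$, $|\IM u|\le\hf K^{-1/2}$ we have
\[
\RE\sinh^2u\ge-(\IM u)^2\ge-\tfrac14\RE z .
\]
So $R$ is holomorphic there, and $R'(u)\ll(\RE z)^{-3/2}$. Cauchy's inequalities give $R^{(l+1)}(u)\ll_lK^{l/2}(\RE z)^{-3/2}$ on $[-\hf,\hf]$ for $l\ge0$. Since $g$ and $R$ are even, \eqref{g} gives
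\[
\Psi(z)=-\frac1{\pi K}\int_{-1/2}^{1/2}w(u)R''(u)\cos(2Ku)\,du\ll_NK^{-N}(\RE z)^{-3/2},
\]
because each further integration by parts saves $K^{1/2}$.

Put $m=-ab$. For given $f$, the sum of $(\RE z)^{-3/2}$ over the terms with $m\ne f$ is
\[
\ll\sum_{m\ne f}d(m)d(|m-f|)(f/m)^{3/2}\ll f^2 .
\]
When $m=f$ every $q$ occurs, and the sum is
\[
\ll d(f)\sum_{q\ge1}(1+\delta^2q^2/f)^{-3/2}\ll f/\delta .
\]
Taking $N$ large, we see that the terms with $ab<0$ contribute $O(1)$.

\subsection*{The terms with $ab>0$}
The pairs $(a,b)$ and $(-a,-b)$ give conjugate values, so we sum $2\RE\Psi(z)$ over $a,b\ge1$. For given $f$ and $m=ab$ there are $d(m)d(m+f)$ triples $(a,b,q)$. Since $|z|\ge m/f$, the bound \eqref{decay} shows that the terms with $m>K^4$ contribute
\[
\ll K\sum_{f\le K}f^{1/2}\sum_{m>K^4}m^{\eps-3/2}\ll K .
\]
These terms do not occur in $\BB$.

For $m\le K^4$, both $q$ and $a+b$ are at most $2K^4$. Thus $\theta\ll K^{-32}$ and $0<\RE\theta\le\IM\theta$. For real $y\ne0$, the segment from $y$ to $y+\theta$ therefore stays at distance $\gg|y|$ from the origin, and
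\[
\RE\,(y+\theta)^{-1/2}-y_+^{-1/2}\ll\min\big(|y|^{-1/2},|\theta||y|^{-3/2}\big)\le|\theta|^{1/4}|y|^{-3/4}.
\]
We apply this with $y=\sinh^2u-m/f$, for which $|y|\ge K^{-1/2}|\sinh u-\sqrt{m/f}\,|$. Multiplying by $g(u)$ and integrating, we obtain
\[
\RE\Psi(z)-\Phi(m/f)\ll K\cdot K^{-8}\cdot K^{3/8}\ll K^{-6}.
\]
For each $f$ there are $O(K^{4+\eps})$ such terms, so these errors total $O(1)$. Hence the terms with $ab>0$ contribute $2\BB+O(K)$. This establishes \eqref{C}, and with it the Theorem. \qed

\end{document}
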